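\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\ass}[1]{\medskip\noindent\textbf{Assumption (#1).}}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\Op}{O_\prec}

\title{Bayesian Inference on Stochastic Volatility in the Presence of Jumps and Microstructure Noise: Efficiency, Bias and the $3/2$ Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian inference on volatility is usually carried out within a stochastic volatility model that is not expected to be true. We find the limit of the resulting posterior for high-frequency data generated by an It\^o semimartingale with leverage, infinitely active jumps and non-Gaussian microstructure noise. Our main result is a Bernstein--von Mises (BvM) theorem. Under any smooth diffusion prior, the posterior of an integrated functional of the volatility is asymptotically Gaussian with the efficient variance, without tempering or recentering. Its center has an explicit bias, of the same order as its standard deviation. For the integrated variance, the bias vanishes under every data generating process if and only if the prior is the $3/2$ model. When the volatility is rough and exogenous, credible intervals under the $3/2$ prior remain asymptotically exact for every positive H\"older exponent, whereas their coverage under the Heston and log-normal priors tends to zero.
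\end{abstract}

\textit{MSC 2020 subject classifications}: Primary 62M09; secondary 62F15, 62G20.

\textit{Keywords and phrases}: Bernstein--von Mises theorem, Stochastic volatility, Misspecification, Microstructure noise, Rough volatility

\section{Introduction}

Stochastic volatility, jumps and market frictions are three well documented features of intraday prices. A standard model with all three describes the observed log-prices as
\begin{equation}\label{model}
Y_i=X_{i/n}+\varepsilon_i,\quad i=0,\dots,n,\qquad
X_t=X_0+\int_0^t\beta_s\,ds+\int_0^t\sqrt{\theta^*_s}\,dW_s+J^*_t .
\end{equation}
Here $W$ is a Wiener process, $\theta^*$ is the spot variance, $J^*$ is a pure-jump process and $\varepsilon$ is microstructure noise with variance $\eta^2$. The quantity of interest is
\[
\psi^*=\psi(\theta^*),\qquad \psi(\theta)=\int_0^1F(\theta_t)\,dt .
\]
The leading case is the integrated variance, $F(\vartheta)=\vartheta$.

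The frequentist theory of this problem is well developed. Under Gaussian noise, \cite{GJ} found the optimal rate $n^{-1/4}$, and \cite{Reiss} found the efficiency bound for time-varying volatility, which is $8\eta\int\theta^{*3/2}dt$ for the integrated variance. Gaussian quasi-likelihood estimators were studied in \cite{AMZ,Xiu,CP}, efficient spectral estimators in \cite{AB}, and nonlinear functionals with jumps and noise in \cite{Chen}.

A Bayesian analysis instead treats a stochastic volatility model as a prior on the path $\theta$ and samples from the posterior \cite{JPR,EJP}. Such methods have been implemented for noisy high-frequency data by \cite{DRW}, with a log-normal prior, and by \cite{GMSS}, with a prior whose continuous-time limit is log-normal. The latter authors report good performance on data from a Heston model with leverage, and leave its theoretical explanation open. Without noise, posterior contraction rates were obtained in \cite{GMSS0}.

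The closest results on the shape of the posterior are those of Martin, Ouyang and Domagni \cite{MOD} and of Wang, Figueroa-L\'opez and Kuffner \cite{WFK}. They use a likelihood that ignores the jumps, and then shift and temper the posterior so that it reproduces the center and variance of an external estimator. The BvM theorem of \cite{WFK} allows noise and infinite jump activity when the volatility is constant. It allows stochastic volatility only when there is no noise, and the combination of the two is left unresolved. To our knowledge, no BvM theorem has been available for noisy data with non-constant volatility.

In this paper we study the unadjusted posterior of a stochastic volatility model with jumps and noise, with prior
\begin{equation}\label{prior}
d\theta_t=\mu(\theta_t)\,dt+\gamma\,a(\theta_t)\,dB_t .
\end{equation}
The choices $a(\vartheta)=\vartheta^p$ with $p=1/2$, $1$ and $3/2$ give the Heston, log-normal and $3/2$ models. The volatility dynamics, the jump law and the noise law may all be misspecified. Our contributions are as follows.

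First, Theorem~\ref{thmS} shows that the posterior of $\psi$ is asymptotically normal in total variation with the efficient variance, and gives its bias in closed form. Second, Corollary~\ref{corS} identifies the priors whose credible intervals are valid under every truth: they are those with $a(\vartheta)\propto|\vartheta F'(\vartheta)|^{3/2}$. For the integrated variance, this singles out the $3/2$ model. Third, Theorem~\ref{thmR} extends the normal approximation to exogenous volatility paths of any positive H\"older exponent. For rough paths the choice of prior is decisive: the limiting coverage is nominal for $p=3/2$ and zero for every other $p$.

The rest of the paper proceeds as follows. The assumptions are in \S~\ref{sec:setup}, and \S~\ref{sec:compare} explains why the existing arguments do not apply. The working model is defined in \S~\ref{sec:mis}. The main results are in \S~\ref{sec:bvm}--\ref{sec:rough}, and \S~\ref{sec:conc} concludes. All proofs are in the Appendix.

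\section{Model setup}\label{sec:setup}

The process $X$ in \eqref{model} is defined on a filtered space $(\Omega,\mathcal F,(\mathcal F_t)_{t\le1},P)$. The drift $\beta$ is progressively measurable and locally bounded. The path $\theta^*$ takes values in $\Theta=(\theta_-,\theta_+)$, where $0<\theta_-<\theta_+<\infty$. The function $F$ is smooth on $(0,\infty)$ and $F'$ does not vanish.

\ass{N} The $\varepsilon_i$ are i.i.d., independent of $\mathcal F_1$ and centered. They have variance $\eta^2>0$ and finite moments of all orders.

\ass{JD} The process $J^*$ is adapted, $J^*_t=\sum_{s\le t}\Delta J^*_s$, and $\sum_{s\le1}|\Delta J^*_s|^r<\infty$ almost surely for some $r\in(0,1)$.

\ass{SV} We have $d\theta^*_t=\tilde\beta_t\,dt+a^*_t\,d\tilde W_t$. Here $\tilde W$ is an $(\mathcal F_t)$-Wiener process with arbitrary dependence on $W$, and $\tilde\beta,a^*$ are progressively measurable and locally bounded.

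\begin{remark}
Assumption (JD) covers every L\'evy process with Blumenthal--Getoor index below one, and the jumps may depend on $W$ and $\theta^*$. Assumption (SV) does not require $\theta^*$ to be Markovian. If $\theta^*$ can leave $\Theta$, a stopping argument gives our conclusions on the event that it does not.
\end{remark}

\section{Comparison with constant volatility models}\label{sec:compare}

Because of the noise, the data contain about $N=\sqrt n$ effective observations, and the posterior standard deviation of $\psi$ is of order $N^{-1/2}$. If the volatility is a single parameter, the likelihood dominates the prior. Under \eqref{prior}, however, the posterior has about $\sqrt N$ effective parameters and its pointwise error is of order $N^{-1/4}$. The square of that error is exactly as large as the standard deviation of $\psi$. The second-order terms that semiparametric BvM arguments usually discard \cite{Cas,BK} therefore contribute to the limit, and their constants must be found.

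Our final step is a shift of the parameter along an approximate least favourable direction. This device is due to Castillo \cite{Cas} and Castillo and Rousseau \cite{CR}; see \cite{Rosa} for a recent version based on Stein's method. Examples of non-negligible semiparametric bias appear in \cite{RR,CR,KVV}. The local-likelihood view of noisy data comes from \cite{Reiss}.

Two further ingredients are needed here. The first shows that the exact log likelihood is the time integral of a local one, up to a very small error (Lemma~\ref{local}). The second compares the posterior with a Gaussian measure up to a factor $e^{o(\sqrt N)}$ (Lemma~\ref{compare}). That comparison is far too crude to give a BvM theorem directly. It does determine the second-order terms, because they concentrate at speed $\sqrt N$.

\section{The misspecified model}\label{sec:mis}

The working model is $dX_t=\sqrt{\theta_t}\,dW_t+dJ_t$ with Gaussian noise, where $\theta$, $W$, $J$ and the noise are independent. As in \cite{WFK}, the noise variance is set to $\hat\eta^2=(2n)^{-1}\sum_i(\Delta_iY)^2$, where $\Delta_iY=Y_i-Y_{i-1}$. Let $\mathsf T$ be the $n\times n$ tridiagonal matrix with $2$ on the diagonal and $-1$ next to it. The likelihood of $(\theta,J)$ is that of
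\[
(\Delta_iY)_{i\le n}\sim\mathcal N\Big((\Delta_iJ)_{i\le n},\ \operatorname{diag}\big(\textstyle\int_{(i-1)/n}^{i/n}\theta_t\,dt\big)+\hat\eta^2\mathsf T\Big).
\]

\ass{P} The prior does not depend on $n$ and has the following form.
\begin{enumerate}
\item The law of $\gamma$ has support $[\gamma_-,\gamma_+]$, where $0<\gamma_-\le\gamma_+<\infty$. A fixed $\gamma$ is allowed.
\item Given $\gamma$, the path $\theta$ solves \eqref{prior} and is conditioned to stay in $\Theta$. The functions $\mu$, $a$ and the density of $\theta_0$ are smooth on $(0,\infty)$, and the last two are positive.
\item Independently, $J$ has $k$ jumps with probability proportional to $e^{-k^q}$, where $1<q<1/r$. The jump times are i.i.d.\ uniform, and the sizes are i.i.d.\ with a continuous positive density.
\end{enumerate}

We write $\Pi_n$ for the posterior, $\Pi_n^\psi$ for the posterior law of $\psi(\theta)$, and $\hat\psi_n$ for its median. For $\alpha\in(0,1)$, let $CI_n$ be the equal-tailed credible interval of level $1-\alpha$.

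\section{Bernstein--von Mises theorem}\label{sec:bvm}

Let $I(\vartheta)=1/(8\eta\vartheta^{3/2})$ be the Fisher information per unit time, and put
\begin{equation}\label{VD}
V=\int_0^1\frac{F'(\theta^*_t)^2}{I(\theta^*_t)}\,dt,\qquad
D(\vartheta)=\sqrt{\frac\eta2}\;\vartheta^{3/4}a(\vartheta)F'(\vartheta)\,\frac{d}{d\vartheta}\log\frac{|\vartheta F'(\vartheta)|^{3/2}}{a(\vartheta)} .
\end{equation}
The variance $V$ is the information bound of the model with Gaussian noise \cite{Reiss}. Let $\gamma^*_t=|a^*_t|/a(\theta^*_t)$ be the true volatility of volatility, measured in the units of the prior. Define $\gamma^\dagger$ as the point of $[\gamma_-,\gamma_+]$ closest to
\begin{equation}\label{gdag}
\Big(\int_0^1\gamma_t^{*2}\,\varsigma_t\,dt\Big/\int_0^1\varsigma_t\,dt\Big)^{1/2},\qquad \varsigma_t=a(\theta^*_t)\,\theta_t^{*-3/4}.
\end{equation}

\begin{thm}\label{thmS}
Under (N), (JD), (SV) and (P), the posterior of $\gamma$ concentrates at $\gamma^\dagger$, and
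\begin{equation}\label{bvm}
TV\big(\Pi_n^\psi,\ \mathcal N(\hat\psi_n,\,Vn^{-1/2})\big)\stackrel{P}{\to}0 .
\end{equation}
Moreover, $n^{1/4}(\hat\psi_n-\psi^*)$ converges $\mathcal F_1$-stably in law to $b+\sqrt V\,Z$, where $Z$ is standard normal and independent of $\mathcal F_1$, and
\begin{equation}\label{bias}
b=\int_0^1D(\theta^*_t)\,\frac{\gamma^{\dagger2}-\gamma_t^{*2}}{\gamma^\dagger}\,dt .
\end{equation}
\end{thm}

The posterior thus has the right shape and spread for every prior in the class. The drifts, the leverage, the jumps and the shape of the noise law do not appear in the limit. With $\Phi$ the standard normal distribution function and $\mathsf z=\Phi^{-1}(1-\alpha/2)$, the theorem gives
\begin{equation}\label{cover}
P(\psi^*\in CI_n)\to E\big[\Phi(\mathsf z-b/\sqrt V)-\Phi(-\mathsf z-b/\sqrt V)\big].
\end{equation}
The limit equals $1-\alpha$ if $b=0$ almost surely, and is smaller otherwise.

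\section{Correcting for misspecification}\label{sec:correct}

The bias \eqref{bias} can be removed in two ways. One can specify the function $a$ correctly, or one can choose it to suit the functional. The second way requires no knowledge of the truth.

\begin{cor}\label{corS}
Assume (N), (JD), (SV) and (P).
\begin{enumerate}
\item[(i)] If $|a_t^*|=\gamma_0\,a(\theta^*_t)$ for some $\gamma_0\in[\gamma_-,\gamma_+]$, then $b=0$ for every $F$.
\item[(ii)] The coverage of $CI_n$ tends to $1-\alpha$ under every data generating process allowed by the assumptions if and only if $a(\vartheta)\propto|\vartheta F'(\vartheta)|^{3/2}$ on $\Theta$. For the integrated variance, this means $a(\vartheta)\propto\vartheta^{3/2}$.
\item[(iii)] Let $F(\vartheta)=\vartheta$, $a(\vartheta)=\vartheta^p$ and $a_t^*=\gamma_0\theta_t^{*p_0}$ with $\gamma_0>0$. On the event that \eqref{gdag} lies in $[\gamma_-,\gamma_+]$, the bias has the sign of $(3/2-p)(p-p_0)$.
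\end{enumerate}
\end{cor}

\begin{remark}
Under the $3/2$ prior, $1/\sqrt\theta$ is a Brownian motion with drift. The least favourable direction for the integrated variance is a constant shift of $1/\sqrt\theta$, and such a shift leaves the increments of that Brownian motion unchanged. This is the reason for (ii). The matching prior depends on the target: for the quarticity it is $a(\vartheta)=\vartheta^3$.

Part (iii) shows that learning $\gamma$ does not repair a wrong exponent. A log-normal prior is biased upwards on Heston data. For constant volatility and a log-normal prior with fixed $\gamma$, the bias is exactly $\gamma/8$ asymptotic standard deviations.
\end{remark}

\section{Extension to rough volatility}\label{sec:rough}

Empirical work suggests that volatility may be much rougher than a semimartingale \cite{GJR}. We now replace (SV) by the following condition. By conditioning, it also covers random volatility that is independent of $W$.

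\ass{RV} The path $\theta^*$ is deterministic and H\"older continuous with some exponent $H\in(0,1/2]$. The parameter $\gamma$ is fixed.

\medskip
Let $\theta^\circ=\theta^\circ_n$ be any minimizer, over absolutely continuous paths in $\bar\Theta$, of
\begin{equation}\label{pen}
\frac1{2\gamma^2}\int_0^1\frac{\dot\theta_t^2}{a(\theta_t)^2}\,dt+\sqrt n\int_0^1\frac{(\sqrt{\theta_t}-\sqrt{\theta^*_t})^2}{4\eta\sqrt{\theta_t}}\,dt .
\end{equation}
This is a penalized Kullback--Leibler projection of the truth.

\begin{thm}\label{thmR}
Under (N), (JD), (RV) and (P), the approximation \eqref{bvm} holds, and $n^{1/4}(\hat\psi_n-\psi^*)-b_n$ converges in law to $\mathcal N(0,V)$, where
\[
b_n=\gamma\int_0^1D(\theta^*_t)\,dt+n^{1/4}\big(\psi(\theta^\circ_n)-\psi^*\big).
\]
\end{thm}

No lower bound on $H$ is needed. To measure roughness, fix a smooth probability density $\phi$ supported in $[-1,1]$, let $\phi_\delta=\delta^{-1}\phi(\cdot/\delta)$, and put
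\[
\mathcal R_\delta=\delta\int_\delta^{1-\delta}|(\phi_\delta*\theta^*)'(t)|^2\,dt .
\]
This is a smoothed quadratic variation of $\theta^*$ at scale $\delta$.

\begin{cor}\label{corR}
In the setting of Theorem~\ref{thmR}, let $F(\vartheta)=\vartheta$ and $a(\vartheta)=\vartheta^p$.
\begin{enumerate}
\item[(i)] If $p=3/2$, then $b_n=0$ for every $n$. Hence $\hat\psi_n$ is efficient and $P(\psi^*\in CI_n)\to1-\alpha$.
\item[(ii)] If $p\ne3/2$ and $\mathcal R_\delta\to\infty$ as $\delta\to0$, then $|b_n|\to\infty$ and $P(\psi^*\in CI_n)\to0$.
\end{enumerate}
The coverage also tends to zero for $p\neq3/2$ when $\log\theta^*$ is a fractional Brownian motion with Hurst index below $1/2$, independent of $W$ and conditioned on $\theta^*$ staying in $\Theta$.
\end{cor}

\section{Conclusion}\label{sec:conc}

For noisy high-frequency data with jumps, the posterior of a diffusion stochastic volatility model is asymptotically Gaussian with the efficient variance. Whether it is correctly centered is governed by the diffusion coefficient of the prior. For the integrated variance, the $3/2$ prior gives valid and efficient inference throughout both classes of truths considered here, and no external estimator of $\psi^*$ is needed.

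Several cases are not covered. Our working model has no leverage parameter, its variance is confined to a bounded interval, and its prior on the number of jumps has a slightly lighter tail than the Poisson law. On the side of the truth, we have not treated jumps of infinite variation, jumps in volatility, or rough volatility combined with leverage.

\appendix

\section{Likelihood asymptotics}

We prove the two theorems together. Case (S) refers to Assumption (SV), and there we set $H=1/2$. Case (R) refers to Assumption (RV). By standard localization \cite[\S4.4.1]{JP}, we may assume that $\beta,\tilde\beta,a^*$ are bounded and that $\theta^*$ stays in a compact subset of $\Theta$. A Girsanov change of measure then allows us to take $\beta=0$. It preserves (N), convergence in probability and stable convergence.

Positive constants $C$ and $c$ may change from line to line, and $\|\cdot\|$ is the norm of $L^2[0,1]$. We write $A\prec B$, or $A=\Op(B)$, if for every $\epsilon>0$, with probability tending to one, $|A|\le n^\epsilon B$ \emph{simultaneously} for all values of the indices and parameters involved. These include $t$, $\gamma$ and the working paths $\theta$ and $J$. By Markov's inequality, $A\prec B$ holds if $A/B$ is bounded in every $L^k$ and there are polynomially many indices. A parameter in a compact interval is covered by applying the moment bound also to the derivative in that parameter. All $o_P(1)$ terms are uniform in $\gamma$. Put
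\[
N=\sqrt n,\quad K=\lceil N^{1/2+H/10}\rceil,\quad \Lambda=K/\sqrt N,\quad \epsilon_n=N^{-2H/5},\quad \kappa=\min\Big\{\frac H{20},\frac{1-qr}2\Big\}.
\]
Note that $\Lambda^{-1/2}\le N^{-\kappa}$, that $N^{-H/2}+\sqrt{K/N}\le C\epsilon_n$, and that $\Lambda\epsilon_n\to0$ polynomially.

We work in the natural scale of the prior. Let $h'=a(h)$, and write $\theta=h(v)$, $\theta^*=h(v^*)$ and $U=h^{-1}(\Theta)$. Then $|v^*_t-v^*_s|\prec|t-s|^H+N^{-1}$. Let $\W_\gamma$ be the law of $\gamma B$ started from Lebesgue measure. By Girsanov's theorem and It\^o's formula, the prior of $v$ given $\gamma$ is
\[
1_{\{v_t\in U\ \forall t\}}\,e^{\Psi_\gamma(v)}\,\W_\gamma(dv),
\]
where $\Psi_\gamma$ is bounded and Lipschitz for the supremum norm, uniformly in $\gamma$. On a neighbourhood of $\bar U$, define
\[
\rho=h'I(h),\quad \iota=\rho h',\quad \mathsf F=F(h),\quad g^*=\mathsf F'/\iota,\quad \mathsf m(u,u^*)=\rho(u)\big(h(u^*)-h(u)\big).
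\]
Here $\iota$ is the Fisher information for $v$, $g^*$ is the least favourable direction, and $\mathsf m$ will be the mean of the local score. We have $V=\int(g^{*2}\iota)(v^*_t)\,dt$.

\subsection{Preliminary lemmas}

Let $I_i=((i-1)/n,i/n]$, $w_i=N\int_{I_i}\sqrt{\theta^*}\,dW$ and $w_0=0$. Put $\xi_i=(w_i,\varepsilon_i)^\top$ and $y_i=w_i+N(\varepsilon_i-\varepsilon_{i-1})$. The $\xi_i$ are martingale differences, bounded in every $L^k$. For deterministic coefficients, one and two applications of Burkholder's inequality give
\begin{equation}\label{burk}
\Big\|\sum_j\mathsf b_j^\top\xi_j\Big\|_{L^k}^2\le C\sum_j|\mathsf b_j|^2,\qquad
\Big\|\sum_{j'<j}\xi_j^\top\mathsf B_{jj'}\xi_{j'}\Big\|_{L^k}^2\le C\sum_{j'<j}|\mathsf B_{jj'}|^2 .
\end{equation}

For a vector $\mathsf c$ with entries in a fixed compact subset of $(0,\infty)$, let
\[
G(\mathsf c)=(\operatorname{diag}\mathsf c+n\eta^2\mathsf T)^{-1},\qquad \varpi_{ij}=N^{-1}e^{-c|i-j|/N}.
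\]
We extend $G$ by zero to the indices $0$ and $n+1$. For a constant vector $\vartheta$, the matrix $G(\vartheta)$ is obtained by odd reflection at $0$ and $n+1$ from the kernel
\[
(\vartheta^2+4n\eta^2\vartheta)^{-1/2}e^{-\alpha_\vartheta|i-j|},\qquad \cosh\alpha_\vartheta=1+\vartheta/(2n\eta^2).
\]
Let $\nabla$ denote a first difference. The explicit formula gives
\begin{equation}\label{Gconst}
\begin{gathered}
|G_{ij}|+N|\nabla_jG_{ij}|\le C\varpi_{ij},\qquad N^2|\nabla_i\nabla_jG_{ij}|\le C(\varpi_{ij}+1_{|i-j|\le1}),\\
\tfrac12\sum_iG_{ij}^2=N^{-1}I(\vartheta)+O(N^{-3}+\varpi_{0j}+\varpi_{nj}),
\end{gathered}
\end{equation}
and the same estimates hold after differentiating in $\vartheta$. The maximum principle shows that $0\le G_{ij}(\mathsf c)\le C\varpi_{ij}$ for general $\mathsf c$.

Call a vector $x$, with $x_0=x_{n+1}=0$, \emph{regular} if $|x_i|\prec N^{-1/2}$ and $|x_i-x_j|\prec N^{-1}|i-j|^{1/2}$.

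\begin{lem}\label{reg}
The vector $x(\mathsf c)=G(\mathsf c)y$ is regular, uniformly in $\mathsf c$. So is $G(\mathsf c)x$ whenever $|x|_\infty\prec N^{-1/2}$.
\end{lem}

\begin{proof}
Summation by parts gives $x_i(\vartheta)=\sum_j\mathsf g_{ij}^\top\xi_j$, where $\mathsf g_{ij}=(G_{ij},N(G_{ij}-G_{i,j+1}))^\top$. By \eqref{Gconst}, $|\mathsf g_{ij}|\le C\varpi_{ij}$ and $\sum_j|\mathsf g_{ij}-\mathsf g_{i'j}|^2\le C|i-i'|/N^2$. Thus $x(\vartheta)$ is regular by \eqref{burk}.

If $|x|_\infty\prec N^{-1/2}$, then $|G(\mathsf c)x|_\infty\prec N^{-1/2}$. The identity $G(\mathsf c)x=G(\vartheta)\{x+(\vartheta-\mathsf c)G(\mathsf c)x\}$ and \eqref{Gconst} show that its first differences are $\prec N^{-3/2}$, so it is regular. Finally, $x(\mathsf c)=x(\vartheta)+G(\mathsf c)(\vartheta-\mathsf c)x(\vartheta)$.
\end{proof}

Let $\hat G$ be defined like $G$, with $\hat\eta$ in place of $\eta$. Then $\hat G(\mathsf c)=\varrho^{-1}G(\mathsf c/\varrho)$, where $\varrho=\hat\eta^2/\eta^2=1+O_P(N^{-1})$. Hence Lemma~\ref{reg} also holds for $\hat G$.

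\subsection{Likelihood functions}

For a path $\theta=h(v)$, put $\mathsf c_i=n\int_{I_i}\theta$, and let $\mathsf j_i=N\Delta_iJ$, $\mathsf j^*_i=N\Delta_iJ^*$ and $\mathsf u=\mathsf j-\mathsf j^*$. Up to a constant, the log likelihood is $\ell(v)+\ell^J(v)$, where
\[
\ell(v)=\tfrac12\log\det\hat G(\mathsf c)-\tfrac12y^\top\hat G(\mathsf c)y,\qquad
\ell^J(v)=\mathsf u^\top\hat G(\mathsf c)y-\tfrac12\mathsf u^\top\hat G(\mathsf c)\mathsf u .
\]
Let $s_i(\mathsf c)=\frac12\{x_i(\mathsf c)^2-G_{ii}(\mathsf c)\}$, and put $S(t;\theta)=Ns_i(\mathsf c)$ for $t\in I_i$. We write $S(t;\vartheta)$ when the path is constant. Define
\[
\zeta(t;u)=h'(u)S(t;h(u))-\mathsf m(u,v^*_t),\qquad
\omega(\varphi)^2=N\iint\mathsf k(t-s)(\varphi_t-\varphi_s)^2\,ds\,dt,
\]
where $\mathsf k(t)=Ne^{-cN|t|}$. Note that $\omega(\varphi)^2\le CN^{-1}\|\dot\varphi\|^2$, and that $\omega^2$ has bounded expectation at a Brownian path. Let $\partial_g$ denote the derivative in the direction $g$.

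\begin{lem}\label{local}
For all paths $v$ in $U$ and all $g$ with $\|g\|_\infty\le C$,
\[
\partial_g\ell(v)=N\int_0^1g_t\{\mathsf m(v_t,v^*_t)+\zeta(t;v_t)\}\,dt+\Op\big(1+\omega(v)^2+\omega(g)^2\big).
\]
\end{lem}

\begin{proof}
Put $d=h'(v)g$. By Lemma~\ref{reg} and the resolvent identity, replacing $\hat\eta$ by $\eta$ changes $\partial\ell/\partial\mathsf c_i$ by $\Op(N^{-2})$. Hence $\partial_g\ell(v)=N\int S(t;\theta)d_t\,dt+\Op(1)$.

We have $\partial s_i/\partial\mathsf c_j=\frac12G_{ij}^2-x_iG_{ij}x_j$. The second derivative of $s_i$ in the direction of a diagonal matrix $\mathsf D$ is
\[
(G\mathsf Dx)_i^2+2x_i(G\mathsf DG\mathsf Dx)_i-(G\mathsf DG\mathsf DG)_{ii}\prec N^{-1}\sum_j\varpi_{ij}\mathsf D_{jj}^2 .
\]
Expanding around the constant path $\theta_t$ therefore gives
\[
S(t;\theta)=S(t;\theta_t)+\int\mathsf H(t,s;\theta_t)(\theta_s-\theta_t)\,ds+\Op\Big(\int\mathsf k(t-s)(\theta_s-\theta_t)^2ds\Big).
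\]
The kernel $\mathsf H(t,s;\vartheta)$ is symmetric in $(t,s)$, and $|\mathsf H|+|\partial_\vartheta\mathsf H|\prec\mathsf k(t-s)$. By symmetry, the linear term contributes
\[
\frac N2\iint\{\mathsf H(t,s;\theta_t)d_t-\mathsf H(t,s;\theta_s)d_s\}(\theta_s-\theta_t)\,ds\,dt\prec\omega(\theta)^2+\omega(d)^2 .
\]
It remains to note that $\omega(\theta)+\omega(d)\le C(\omega(v)+\omega(g))$.
\end{proof}

The next lemma removes the jumps. Let $k(J)$ be the number of jumps of $J$, and put $|\mathsf u|_G^2=\mathsf u^\top G(\theta_-)\mathsf u$. With probability tending to one, this form is comparable to $\mathsf u^\top\hat G(\mathsf c)\mathsf u$, uniformly in $\mathsf c$.

\begin{lem}\label{jumps}
Let $\mathcal J=\{J:k(J)+|\mathsf u|_G^2\le N^{1/2-\kappa/2}\}$. Uniformly over paths $v$ in $U$:
\begin{enumerate}
\item[(i)] $\log\int e^{\ell^J(v)}\,\Pi(dJ)\prec N^{1/2-\kappa}$, where $\Pi$ is the prior;
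\item[(ii)] $\Pi_n(J\notin\mathcal J\mid v,\gamma)=o_P(1)$;
\item[(iii)] $\partial_g\ell^J(v)\prec N^{1/2-\kappa/2}$ for $J\in\mathcal J$ and $\|g\|_\infty\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
We first split $\mathsf j^*=\mathsf j^1+\mathsf j^2$. Keep a running sum of the $\mathsf j^*_i$. Whenever it exceeds $\sqrt N$ in absolute value, record it in $\mathsf j^1$ at the current index and reset it to zero. Since $\sum|\mathsf j_i^*|^r=O_P(N^r)$, the vector $\mathsf j^1$ has $k_1=O_P(N^{r/2})$ nonzero entries, each $O_P(N)$. The partial sums of $\mathsf j^2$ are bounded by $\sqrt N$, and $|\mathsf j^2|_1=O_P(N^{(1+r)/2})$. Summation by parts gives $|G(\theta_-)\mathsf j^2|_\infty\le CN^{-1/2}$. Hence $|\mathsf j^2|_G^2\prec N^{r/2}$, and $x^\top\mathsf j^2\prec N^{r/2}$ for regular $x$.

Next let $\mathsf u'$ have at most $k\ge1$ nonzero entries, and let $x$ be regular. Construct $\tilde x$ that agrees with $x$ on the support of $\mathsf u'$ and at $0$ and $n+1$. Interpolate linearly across gaps of length at most $2N$. In longer gaps, go linearly to zero over $\lfloor N\rfloor$ steps from each side. Each gap contributes $\Op(1)$ to $\sum\tilde x_i^2+n\sum(\nabla\tilde x_i)^2$, so $\tilde x^\top G(\theta_-)^{-1}\tilde x\prec k$. By the Cauchy--Schwarz inequality, $x^\top\mathsf u'=\tilde x^\top\mathsf u'\prec\sqrt k\,|\mathsf u'|_G$. Taking $\mathsf u'=\mathsf j-\mathsf j^1$, we obtain
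\begin{equation}\label{sparse}
x^\top\mathsf u\prec\big(k(J)+N^{r/2}\big)^{1/2}\big(|\mathsf u|_G+N^{r/4}\big).
\end{equation}

With $x=\hat Gy$, this yields $\ell^J\le-c|\mathsf u|_G^2+\Op(k(J)+N^{r/2})$. Since $q>1$, the prior weight $e^{-k^q}$ absorbs the term $\Op(k)$. Therefore
\[
\int e^{\ell^J}d\Pi\le e^{\Op(N^{r/2})},\qquad
\int_{\mathcal J^c}e^{\ell^J}d\Pi\le e^{-cN^{1/2-\kappa/2}+\Op(N^{r/2})}.
\]
For a lower bound, consider the $J$ that have $k_1$ jumps, one in each cell supporting $\mathsf j^1$, and satisfy $|\mathsf j-\mathsf j^1|_1\le1$. They have prior mass at least $\exp\{-k_1^q-\Op(k_1+1)\}$. For such $J$, \eqref{sparse} gives $\ell^J\prec N^{r/2}$. As $qr/2\le1/2-\kappa$, this proves (i) and (ii).

Finally, $\partial_g\ell^J=-\mathsf u^\top\hat G\mathsf D\hat Gy+\frac12\mathsf u^\top\hat G\mathsf D\hat G\mathsf u$ for a bounded diagonal matrix $\mathsf D$. The vector $\hat G\mathsf D\hat Gy$ is regular and $\hat G^2\le C\hat G$, so (iii) follows from \eqref{sparse}.
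\end{proof}

\subsection{The local score}

With $\mathsf g_{ij}$ evaluated at $\vartheta=h(u)$, define
\[
\mathsf B_{jj'}(u)=h'(u)\sum_{i=1}^n\mathsf g_{ij}\mathsf g_{ij'}^\top,\qquad
M_t(u)=\sum_{0\le j'<j\le nt}\xi_j^\top\mathsf B_{jj'}(u)\xi_{j'} .
\]
The matrices $\mathsf B_{jj'}$ and their $u$-derivatives are $O(\varpi_{jj'})$. By \eqref{burk}, the increments of $M$ and of its $u$-derivatives over $[s,t]$ are $\prec1+\sqrt{N(t-s)}$.

\begin{lem}\label{mart}
The functions $\zeta(t;u)$ and $N\int_0^t\zeta(s;u)\,ds-M_t(u)$, and each of their $u$-derivatives, are $\prec1$.
\end{lem}

\begin{proof}
The bound on $\zeta$ follows from \eqref{burk} and \eqref{Gconst}. For the second function it suffices to take $t=i_0/n$, and then $N\int_0^tS(s;\vartheta)\,ds=\sum_{i\le i_0}s_i$. Expand $\frac12h'(u)\sum_{i\le i_0}x_i^2$ as a quadratic form in the $\xi_j$.

Its off-diagonal coefficients differ from those of $M_t(u)$ by $O(N^{-1}e^{-c(|j-i_0|+|j'-i_0|)/N})$. By \eqref{burk}, this costs $\Op(1)$. Its diagonal coefficients are $O(N^{-1})$. With $\mathsf c_j^*=n\int_{I_j}\theta^*$, the matrices $\xi_j\xi_j^\top-\operatorname{diag}(\mathsf c^*_j,\eta^2)$ are martingale differences. So replacing $\xi_j\xi_j^\top$ by $\operatorname{diag}(\mathsf c_j^*,\eta^2)$ costs $\Op(N^{-1}\sqrt n)=\Op(1)$.

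After subtracting $\frac12h'(u)\sum_{i\le i_0}G_{ii}$, what remains is, by \eqref{Gconst},
\[
\frac{h'(u)}2\sum_{i\le i_0}\sum_jG_{ij}^2(\mathsf c_j^*-\vartheta)=N\int_0^t\mathsf m(u,v_s^*)\,ds+O(1).
\]
The same estimates hold after differentiating in $u$.
\end{proof}

Divide $[0,1]$ into blocks $T_l=(\tau_{l-1},\tau_l]$, where $\tau_l=\lfloor nl/K\rfloor/n$. Their lengths are $K^{-1}(1+O(K/n))$, and the last factor is absorbed in the error terms below. Let $\Delta_l$ denote an increment over $T_l$, and put
\[
\begin{gathered}
u_l=v^*_{\tau_{l-1}},\qquad \mathcal H_l=\mathcal F_{\tau_l}\vee\sigma(\varepsilon_j:j\le n\tau_l),\\
\chi_l=\sqrt{K/N}\,(\Delta_lM)(u_l),\qquad \chi'_l=\sqrt{K/N}\,(\Delta_l\partial_uM)(u_l).
\end{gathered}
\]
Both $\chi_l$ and $\chi'_l$ are $(\mathcal H_l)$-martingale differences, bounded in every $L^k$.

\begin{lem}\label{clt}
\begin{enumerate}
\item[(i)] Up to errors $O(\epsilon_n)$ in $L^1$, we have $E[\chi_l^2|\mathcal H_{l-1}]=\iota(u_l)$ and $E[\chi_l\chi_l'|\mathcal H_{l-1}]=(h'\rho')(u_l)$.
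\item[(ii)] For every square integrable $(\mathcal F_t)$-martingale $R$,
\[
K^{-1/2}\sum_lE\big|E[\chi_l\Delta_lR\mid\mathcal H_{l-1}]\big|\to0,
\]
and the same holds for $\chi'_l$.
\item[(iii)] $Z_n=K^{-1/2}\sum_lg^*(u_l)\chi_l$ converges $\mathcal F_1$-stably to $\sqrt V Z$.
\end{enumerate}
\end{lem}

\begin{proof}
In $\chi_l$ and $\chi_l'$, drop the terms whose index $j'$ precedes the block, and replace $w_j$ by $N\sqrt{h(u_l)}\,\Delta_jW$. This costs $O(\sqrt{K/N}+K^{-H})=O(\epsilon_n)$ in $L^2$. It suffices to prove (i) and (ii) for the modified variables.

(i) Given $\mathcal H_{l-1}$, the modified $\xi_j$ are i.i.d. The covariance of two off-diagonal forms then depends only on their second moments, so we may take them Gaussian. The coefficients are translation invariant up to exponentially decaying boundary terms. Hence the covariance of the block forms at $u_l$ and $u$ is, up to $O(1)$, equal to $K^{-1}$ times the covariance of
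\[
\tfrac12h'(u_l)|G(h(u_l))y|^2\quad\text{and}\quad\tfrac12h'(u)|G(h(u))y|^2,\qquad y\sim\mathcal N\big(0,G(h(u_l))^{-1}\big).
\]
The latter covariance is $\frac12h'(u_l)h'(u)\operatorname{tr}G(h(u))^2=Nh'(u_l)\rho(u)+O(1)$. Evaluate this identity and its $u$-derivative at $u=u_l$.

(ii) Write $d\langle W,R\rangle_t=\mathsf r_t\,dt$, so that $E\|\mathsf r\|^2<\infty$. The modified $\chi_l$ equals $\int_{T_l}\mathsf h_t\,dW_t$ plus a martingale transform of the $\varepsilon_j$, and the latter is conditionally orthogonal to $\Delta_lR$. Here $E[\mathsf h_t|\mathcal H_{l-1}]=0$ and $E\mathsf h_t^2\le CK$. On each block, let $\mathsf r^K$ be the average of $\mathsf r$ over the preceding block, with $\mathsf r^K=0$ on the first. The conditional covariance is $E[\int_{T_l}\mathsf h_t(\mathsf r_t-\mathsf r_t^K)\,dt\,|\,\mathcal H_{l-1}]$. The sum in (ii) is thus at most $C(E\|\mathsf r-\mathsf r^K\|^2)^{1/2}$, which tends to zero.

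(iii) Fix $x\in\mathbb R$ and a bounded martingale $R$. Put $V_n=K^{-1}\sum_l(g^{*2}\iota)(u_l)$, which is bounded and tends to $V$. Telescope $R_1\exp(\mathrm ixZ_n+x^2V_n/2)$ over the blocks and expand each factor to second order. The expected increments sum to $o(1)$, by (i), (ii) and the bounds $\sum_lE|K^{-1/2}\chi_l|^3\to0$ and $K^{-1}\sum_lE[(1+\chi_l^2)|\Delta_lR|]\to0$. Hence $E[R_1e^{\mathrm ixZ_n+x^2V/2}]\to ER_1$. Replacing $R_1$ by $R_1e^{-x^2V/2}$ gives stable convergence.
\end{proof}

\section{A Gaussian reference measure}

\subsection{Green functions}

Let $\mathsf P=-\gamma^{-2}d^2/dt^2$ with Neumann boundary conditions. For a function $Q$ with $cN\le Q\le CN$, let $\G=(\mathsf P+Q)^{-1}$, and put $\mathsf e(t,s)=e^{-c\sqrt N|t-s|}$.

We use an elementary fact. If, on an interval of length $N^{-1/2}$, a function oscillates by at most $\delta$ and its derivative by at most $\sqrt N\delta$, then the derivative is at most $2\sqrt N\delta$ there. Together with comparison to constant $Q$, this gives
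\begin{equation}\label{green}
0\le\G(t,s)\le CN^{-1/2}\mathsf e(t,s),\qquad|\partial_s\G(t,s)|\le C\mathsf e(t,s),\qquad \G Q=1 .
\end{equation}

Call a signed measure a \emph{source} if it gives mass $\prec N^{1/4}$ to every interval of length at most $N^{-1/2}$. Call a function a \emph{field} if it is $\prec N^{-1/4}$ and is Lipschitz with constant $\prec N^{1/4}$. We have the following two facts.

\begin{enumerate}
\item[(G1)] The operator $\G$ maps sources to fields, and the integral of a field against a source is $\prec\sqrt N$.
\item[(G2)] If $|\varphi_t-\varphi_s|\prec|t-s|^H+N^{-H/2}$, then $\G(Q\varphi)-\varphi\prec N^{-H/2}$, and the derivative of $\G(Q\varphi)$ is $\prec N^{(1-H)/2}$.
\end{enumerate}
For (G1), integrate by parts on intervals of length $N^{-1/2}$. For (G2), note that $\G(t,s)Q_s$ is a probability density in $s$. In both cases the bound on the derivative follows from the differential equation and the elementary fact above.

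\subsection{The base path}

In case (S), put $\bar v_t=u_l$ for $t\in T_l$, and $Q=N\iota(\bar v)$.

In case (R), put $\bar v=h^{-1}(\theta^\circ)$ and $Q=-N\partial_u\mathsf m(\bar v,v^*)$. A minimizer of \eqref{pen} exists by the direct method. It stays in the range of $\theta^*$, because truncating a path to that range lowers \eqref{pen}. It therefore solves the Euler--Lagrange equation
\begin{equation}\label{EL}
\mathsf P\bar v=N\mathsf m(\bar v,v^*).
\end{equation}
The right side has the form $Q'(v^*-\bar v)$ with $cN\le Q'\le CN$. So (G2), applied with $Q'$, gives $\bar v-v^*\prec N^{-H/2}$ and $\dot{\bar v}\prec N^{(1-H)/2}$.

In both cases $Q=N\iota(v^*)+\Op(N^{1-H/2})$. Define
\[
\begin{gathered}
f=v-\bar v,\qquad z_0=N\mathsf m(\bar v,v^*),\qquad g=\G(N\mathsf F'(\bar v)),\\
z_t=N\zeta(t;\bar v_t),\qquad z'_t=N\partial_u\zeta(t;\bar v_t).
\end{gathered}
\]
By (G2),
\begin{equation}\label{gb}
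g=g^*(v^*)+\Op(N^{-H/2}),\qquad\dot g\prec N^{(1-H)/2},\qquad\omega(g)\prec1 .
\end{equation}
In case (R), put $\bar g=g$. In case (S), put $\bar g=g^*(\bar v)$, and for a smooth function $\varphi$ write $\tilde\varphi=\varphi(\bar v)-\G(Q\varphi(\bar v))$. We denote this by $\tilde v$ when $\varphi$ is the identity and by $\tilde g$ when $\varphi=g^*$. In case (S) we then have $g=\bar g-\tilde g$ and $\mathsf Pg=Q\tilde g$, and $\tilde\varphi$ obeys the bounds of a field inside each block. Also $z_0\prec NK^{-1/2}$ in that case, so $\Lambda^{1/2}z_0$ is a source.

Let $\hat f$ be the function obtained by averaging $f$ over each block, and define
\[
\E(v)=\sqrt N\big(1+\omega(v)^2\big)+N\|f\|^2+\Lambda N\|f-\hat f\|^2 .
\]

\begin{lem}\label{noise}
\begin{enumerate}
\item[(i)] The functions $z$, $z'$, $gz'$ and $g^2z'$ are sources. Their integrals over subintervals of a block are $\prec\sqrt{N/K}$. Up to $\Op(\epsilon_n)$, we have $\sqrt{K/N}\int_{T_l}z=\chi_l$ and $\sqrt{K/N}\int_{T_l}gz'=g^*(u_l)\chi_l'$.
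\item[(ii)] $N^{-1/2}\int\bar gz=Z_n+o_P(1)$.
\item[(iii)] For paths $v$ in $U$, both
\[
N\int_0^1\!\!\int_0^{f_t}\zeta(t;\bar v_t+x)\,dx\,dt-\int zf
\quad\text{and}\quad
N\int g_t\zeta(t;v_t)\,dt-\int g(z+z'f)
\]
are $\prec N^{-\kappa}\E(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{mart}, for constant $u$ the integral of $N\partial_u^k\zeta(\cdot\,;u)$ over a subinterval of a block is $\prec\sqrt{N/K}$. Inside a block, $\bar v$ and $g$ have variation $\prec\epsilon_n$. Integration by parts shows that the same bound holds with $u=\bar v_t+x$, uniformly in the constant $x$, and with a weight $g$ or $g^2$. It also shows that freezing $\bar v$ and $g$ at $u_l$ and $g^*(u_l)$ costs $\Op(\epsilon_n\sqrt{N/K})$.

An interval of length $N^{-1/2}$ meets $O(\Lambda)$ blocks. Burkholder's inequality for the $\chi_l$ and $\chi_l'$ thus bounds the integrals of $z$ and $z'$ over it by $\Op((\Lambda^{1/2}+\Lambda\epsilon_n)\sqrt{N/K})=\Op(N^{1/4})$. The weights $g$ and $g^2$ have variation $\prec1$ on such an interval. This proves (i).

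By Lemma~\ref{mart} and summation by parts,
\[
\int\bar gz=\sum_j\bar g_{j/n}\,(M_{j/n}-M_{(j-1)/n})(\bar v_{j/n})+\Op\big(1+\text{total variation of }\bar g\text{ and }\bar v\big).
\]
The total variation is $\prec\sqrt K$ in case (S) and $\prec N^{(1-H)/2}$ in case (R). In case (S) the sum is exactly $\sqrt NZ_n$. In case (R) its coefficients are deterministic, and by \eqref{burk} it differs from $\sqrt NZ_n$ by $O(\epsilon_n\sqrt N)$ in $L^2$. This proves (ii).

By Taylor's formula, each expression in (iii) has the form $N\int\Upsilon(t;f_t)f_t^2\,dt$. Here $|\Upsilon|+|\partial_x\Upsilon|\prec1$, and $N\int_{T_l}\Upsilon(t;x)\,dt\prec\sqrt{N/K}$ for constant $x$, by the first paragraph. Replacing $f$ by $\hat f$ gives the bound
\[
N\|f-\hat f\|\,\|f\|+\sqrt{NK}\,\|f\|^2\le C\Lambda^{-1/2}\E(v).\qedhere
\]
\end{proof}

The reference measure is the Gaussian probability measure
\begin{equation}\label{ref}
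\Q_\gamma(dv)=\mathcal I_\gamma^{-1}\exp\Big\{\int(z+z_0)f-\frac12\int Qf^2\Big\}\,\W_\gamma(dv),
\end{equation}
where $\mathcal I_\gamma$ is the normalizing constant. Its covariance is $\G$, and its squared Cameron--Martin norm is $\gamma^{-2}\|\dot\varphi\|^2+\int Q\varphi^2$. The mean of $f$ under $\Q_\gamma$ is
\begin{equation}\label{mean}
m=\G z-\tilde v+\G z_0\ \text{ in case (S)},\qquad m=\G z\ \text{ in case (R)},
\end{equation}
where the second formula uses \eqref{EL}. In both cases $m$ obeys the bounds of a field inside each block.

\subsection{Limits of the second-order terms}

Define the functions
\[
\lambda=\gamma\sqrt\iota,\qquad A_1=g^*\rho'h',\qquad A_2=F''(h)h'^2,\qquad\varkappa=A_1-A_2/2 .
\]
In integrals over time they are evaluated at $v^*_t$. Direct differentiation gives
\begin{equation}\label{alg}
\varkappa=-\tfrac12\big(g^*\partial_u^2\mathsf m|_{u^*=u}+\mathsf F''\big),\qquad
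g^{*\prime}\iota=A_2-A_1,\qquad
\frac{\frac32A_2-A_1}{4\sqrt\iota}=D(h).
\end{equation}

\begin{lem}\label{lln}
The following limits hold in probability, uniformly in $\gamma$:
\[
\begin{gathered}
N^{-1/2}\!\int z\,\G z\to\int\frac\lambda2,\qquad
N^{-1/2}\!\int gz'\,\G z\to\int\frac{A_1\gamma^2}{2\lambda},\\
N^{1/2}\!\int\varkappa(\G z)^2\to\int\frac{\varkappa\gamma^2}{4\lambda},\qquad
N^{1/2}\!\int\varkappa\,\G(t,t)\,dt\to\int\frac{\varkappa\gamma^2}{2\lambda}.
\end{gathered}
\]
In case (S), for smooth $\varphi$, we also have
\[
N^{-1/2}\!\int Q\tilde\varphi\,\bar v\to\int\frac{\varphi'\iota\gamma_t^{*2}}{2\lambda},\qquad
N^{1/2}\!\int\varkappa\tilde v^2\to\int\frac{\varkappa\gamma_t^{*2}}{4\lambda},
\]
while $\int z\tilde\varphi$, $\int gz'\tilde v$ and $N\int\varkappa\tilde v\,\G z$ are $o_P(\sqrt N)$.
\end{lem}

\begin{proof}
\emph{Kernels.} Let $t$ be at distance at least $N^{-1/2}\log^2n$ from the endpoints, and write $\lambda_t=\lambda(v^*_t)$. Apply the resolvent identity to $Q$ and the constant $N\iota(v_t^*)$. This gives
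\begin{equation}\label{ker}
\sqrt N\,\G(t,s)=\frac{\gamma^2}{2\lambda_t}e^{-\lambda_t\sqrt N|t-s|}+\Op(\epsilon_n\mathsf e(t,s)),
\end{equation}
which proves the limit involving $\G(t,t)$.

In case (S), let $\delta_l\varphi=\varphi(u_{l+1})-\varphi(u_l)$ and $\delta_lv=u_{l+1}-u_l$. Then
\[
\tilde\varphi_t=\sum_{l<K}\mathcal K(t,\tau_l)\,\delta_l\varphi,\qquad
\int Q\tilde\varphi\,\bar v=\sum_{l,l'<K}\mathcal L(\tau_l,\tau_{l'})\,\delta_lv\,\delta_{l'}\varphi,
\]
where $\mathcal K(\cdot,s)=1_{(s,1]}-\G(Q1_{(s,1]})$ and $\mathcal L(t,s)=\int_t^1Q\mathcal K(\cdot,s)$. Since $\G Q=1$ and $\int_0^1Q\mathcal K(\cdot,s)=0$, both $\mathcal K$ and $N^{-1/2}\mathcal L$ are $O(\mathsf e)$. By \eqref{ker}, away from the endpoints and up to $\Op(\epsilon_n\mathsf e)$,
\[
\mathcal K(t,s)=\big(1_{t>s}-\tfrac12\big)e^{-\lambda_t\sqrt N|t-s|},\qquad
N^{-1/2}\mathcal L(t,s)=\frac{\iota(v^*_t)}{2\lambda_t}e^{-\lambda_t\sqrt N|t-s|}.
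\]
Moreover $\sqrt K\delta_l\varphi=\varphi'(u_l)\nu_l+\Op(\epsilon_n)$, where
\[
\nu_l=\sqrt K\int_{T_l}\frac{a_t^*}{a(\theta_t^*)}\,d\tilde W_t .
\]

\emph{Discretization.} Move the mass that $z$ gives to each block $T_l$ to the point $\tau_l$, and do the same for $gz'$. By Lemma~\ref{noise}(i), the difference is $\Lambda^{-1/2}$ times a source, and it has zero mass on each block. By (G1) and the symmetry of $\G$, each normalized expression changes by $\Op(\Lambda^{-1/2})$.

Now insert the kernel approximations, the block masses from Lemma~\ref{noise}(i) and the formula for $\delta_l\varphi$, and freeze all coefficients at the earlier of the two blocks. Each block interacts with $O(\Lambda)$ others, up to exponential tails. Summing the errors in absolute value thus costs $\Op(\Lambda\epsilon_n)$, and the boundary layers cost less. Each normalized expression becomes
\begin{equation}\label{double}
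K^{-1}\sum_{l,l'}\mathsf w\Big(u_{l\wedge l'},\frac{l-l'}\Lambda\Big)\,\mathsf x_l\,\mathsf y_{l'},\qquad \mathsf x,\mathsf y\in\{\chi,\chi',\nu\}.
\end{equation}
The weight $\mathsf w(u,x)$ is deterministic. It and its derivatives in $u$ and $\gamma$ are $O(e^{-c|x|})$.

\emph{Limits.} By two applications of Burkholder's inequality, the off-diagonal part of \eqref{double} is $O(\sqrt{\Lambda/K})$ in $L^2$. On the diagonal, we may replace $\mathsf x_l\mathsf y_l$ by its conditional expectation, and $\nu_l^2$ by $K\int_{T_l}\gamma_t^{*2}dt$. By Lemma~\ref{clt}, \eqref{double} converges in $L^1$ to $\int\mathsf w(v_t^*,0)\,\sigma_t\,dt$. Here $\sigma$ equals $\iota$ for the pair $(\chi,\chi)$, $h'\rho'$ for $(\chi,\chi')$, and $\gamma^{*2}$ for $(\nu,\nu)$. It vanishes for $(\nu,\chi)$ and $(\nu,\chi')$ by Lemma~\ref{clt}(ii). The same argument applied to $\partial_\gamma\mathsf w$ gives uniformity in $\gamma$.

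The three mixed terms therefore vanish in the limit. For the five other bilinear expressions, in the order stated, $\mathsf w(\cdot,0)$ equals
\[
\frac{\gamma^2}{2\lambda},\qquad\frac{g^*\gamma^2}{2\lambda},\qquad\frac{\varkappa\gamma^4}{4\lambda^3},\qquad\frac{\varphi'\iota}{2\lambda},\qquad\frac\varkappa{4\lambda}.
\]
Since $\lambda^2=\gamma^2\iota$, these give the stated limits.
\end{proof}

\section{Proof of Theorems \ref{thmS} and \ref{thmR}}

\subsection{Comparison with the reference measure}

Define
\[
\mathcal B(f)=\int gz'f-N\int\varkappa f^2,\qquad \bar{\mathcal B}=\int\mathcal B\,d\Q_\gamma .
\]
Let $\mathcal A$ be the set of pairs $(v,J)$ such that $J\in\mathcal J$ and
\begin{equation}\label{good}
\E(v)\le N^{1/2+\kappa/8},\qquad\|f\|_\infty\le N^{-\kappa/4},\qquad|\mathcal B(f)-\bar{\mathcal B}|\le N^{1/2-\kappa/4}.
\end{equation}

\begin{lem}\label{compare}
We have $\Pi_n(\mathcal A\mid\gamma)=1-o_P(1)$. The marginal likelihood of $\gamma$ is $\mathcal I_\gamma\exp\{\Op(N^{1/2-\kappa})\}$, up to a factor that does not depend on $\gamma$.
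\end{lem}

\begin{proof}
\emph{Gaussian estimates.} Under $\Q_\gamma$, the process $f-m$ has variance $O(N^{-1/2})$, and its increments have variance at most $\gamma^2|t-s|$. Its expected supremum is thus $\prec N^{-1/4}$. By the Borell--Sudakov--Tsirelson inequality, the second condition in \eqref{good} fails with probability at most $2\exp(-cN^{1/2-\kappa/2})$.

The quadratic part of $\E$ is bounded by a constant times the squared Cameron--Martin norm. Its expectation at $f-m$ is $O(\sqrt N)$. Also $\E(\bar v+m)\prec\sqrt N$, by \eqref{mean}, (G1) and (G2). Diagonalizing the quadratic form, we obtain
\begin{equation}\label{mgf}
\log\int e^{s\E}\,d\Q_\gamma\prec s\sqrt N,\qquad0<s\le c .
\end{equation}
So the first condition fails with probability at most $\exp(-cN^{1/2+\kappa/8})$.

As a function of $f-m$, the linear part of $\mathcal B$ has variance at most $2\int gz'\,\G(gz')+CN\|m\|^2\prec\sqrt N$. Its quadratic part has bounded eigenvalues, whose squares sum to $O(\sqrt N)$. By Bernstein's inequality for such forms, the third condition fails with probability at most $\exp(-N^{1/2-2\kappa/3})$.

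All these bounds hold with $P$-probability tending to one. Together they show that \eqref{good} fails with $\Q_\gamma$-probability at most $2\exp(-N^{1/2-2\kappa/3})$.

\emph{The density of the posterior.} Integrate Lemma~\ref{local} along the segment from a constant path to $v$, and apply Lemmas~\ref{noise}(iii) and \ref{jumps}(i). Up to a factor that does not depend on $(v,\gamma)$, the likelihood integrated over $J$, times the prior of $v$, is $\mathcal I_\gamma\,\mathsf p(v)\,\Q_\gamma(dv)$. Here $\mathsf p$ vanishes unless $v$ stays in $U$, in which case
\[
\log\mathsf p(v)=\int\Big\{\frac12Q_tf_t^2-N\mathcal D_t(f_t)\Big\}dt+\Op(N^{-\kappa}\E(v)),
\]
with
\[
\mathcal D_t(x)=\int_0^x\{\mathsf m(\bar v_t,v_t^*)-\mathsf m(\bar v_t+x',v_t^*)\}\,dx'.
\]
The ratio $\mathcal D_t(x)/x^2$ is a continuous function of $(\bar v_t,v_t^*,x)$ and is positive when $\bar v_t=v_t^*$. Hence $N\mathcal D_t(x)\ge\frac12c_1Q_tx^2$ for some $c_1\in(0,1)$ and all relevant $x$.

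For $|x|\le C_1N^{-\kappa}$, Taylor's formula gives $|\frac12Q_tx^2-N\mathcal D_t(x)|\le CN^{1-\kappa}x^2$. If $C_1$ is large, then for $|x|>C_1N^{-\kappa}$ we have $(1-c_1)x^2\le(1-c_1/2)(|x|-N^{-\kappa})^2$. Therefore
\[
\log\mathsf p\le\tfrac12(1-c_1/2)\,\mathcal T^2+\Op(N^{-\kappa}\E),\qquad
\mathcal T(v)=\Big(\int Q\,(|f|-N^{-\kappa})_+^2\Big)^{1/2}.
\]
The functional $\mathcal T$ is $1$-Lipschitz for the Cameron--Martin norm and vanishes with $\Q_\gamma$-probability at least $1/2$. The Gaussian isoperimetric inequality gives $\Q_\gamma(\mathcal T>x)\le e^{-x^2/2}$. Choose $p_1>1$ with $p_1^2(1-c_1/2)<1$. By H\"older's inequality and \eqref{mgf},
\[
\int\mathsf p^{p_1}\,d\Q_\gamma\le\exp\{\Op(N^{1/2-\kappa})\}.
\]

Conversely, with $\Q_\gamma$-probability at least $1/2$ we have both $\|f\|_\infty\le N^{-\kappa}$ and $\E\le4\int\E\,d\Q_\gamma$. On this event $v$ stays in $U$ and $\log\mathsf p\prec N^{1/2-\kappa}$. Thus $\log\int\mathsf p\,d\Q_\gamma\prec N^{1/2-\kappa}$, which is the second assertion. H\"older's inequality now gives, for every set $\mathcal S$ of paths,
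\[
\Pi_n(\mathcal S\mid\gamma)\le\exp\{\Op(N^{1/2-\kappa})\}\,\Q_\gamma(\mathcal S)^{1-1/p_1}.
\]
Apply this to the set where \eqref{good} fails, and use Lemma~\ref{jumps}(ii).
\end{proof}

\subsection{The score in the least favourable direction}

Write $\psi[v]=\int\mathsf F(v_t)\,dt$ and $v^s=v+sg/\sqrt N$. Define
\[
\Xi(v)=\sqrt N(\psi[v]-\psi^*)-Z_n-b(\gamma).
\]
In case (S), $b(\gamma)$ is \eqref{bias} with $\gamma$ in place of $\gamma^\dagger$. In case (R), $b(\gamma)=b_n$. Also let
\[
\dot L(v,J)=\partial_g\ell(v)+\partial_g\ell^J(v)-\int(\mathsf Pg)\,v .
\]

\begin{lem}\label{score}
For every $s_0$, uniformly over $(v,J)\in\mathcal A$ and $|s|\le s_0$,
\[
N^{-1/2}\dot L(v^s,J)=-\Xi(v^s)+o_P(1),\qquad\partial_s\Xi(v^s)=V+o_P(1).
\]
\end{lem}

\begin{proof}
The second claim follows from $\partial_s\Xi(v^s)=\int\mathsf F'(v^s)g$, together with \eqref{gb} and \eqref{good}.

The path $v^s$ satisfies \eqref{good} with larger constants. For the third condition, this is because $g^2z'$ is a source, so that the shift changes $\mathcal B$ by $\Op(N^{1/4}+\sqrt N\|f\|)$. It therefore suffices to treat $s=0$. On $\mathcal A$, the quantities $N^{-\kappa}\E$, $N\int|f|^3$ and $\epsilon_nN\|f\|^2$ are all smaller than $\sqrt N$ by a power of $N$.

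By Taylor's formula,
\[
N\mathsf m(v,v^*)=z_0-Qf+\tfrac N2\partial_u^2\mathsf m(\bar v,v^*)f^2+O(N|f|^3).
\]
In case (S) there is an additional error $\Op(NK^{-1/2}|f|)$, whose integral is $\prec N^{-\kappa}\E$. Since $(\mathsf P+Q)g=N\mathsf F'(\bar v)$,
\begin{align*}
\int Qgf+\int(\mathsf Pg)v&=N\int\mathsf F'(\bar v)f+\int(\mathsf Pg)\bar v\\
&=N(\psi[v]-\psi[\bar v])-\frac N2\int\mathsf F''(\bar v)f^2+\int(\mathsf Pg)\bar v+O\Big(N\int|f|^3\Big).
\end{align*}
Combining this with Lemmas~\ref{local}, \ref{jumps}(iii) and \ref{noise}(iii), and with \eqref{alg} and \eqref{good}, we get
\begin{equation}\label{key}
\dot L=-N(\psi[v]-\psi[\bar v])+\int gz_0-\int(\mathsf Pg)\bar v+\int gz+\bar{\mathcal B}+o_P(\sqrt N).
\end{equation}
Here $\bar{\mathcal B}=\int gz'm-N\int\varkappa\{m^2+\G(t,t)\}$. By Lemmas~\ref{noise}(ii) and \ref{lln}, $N^{-1/2}\int gz=Z_n+o_P(1)$ in both cases.

In case (R), \eqref{EL} gives $\int gz_0=\int(\mathsf Pg)\bar v$. By \eqref{mean}, Lemma~\ref{lln} and \eqref{alg},
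\[
N^{-1/2}\bar{\mathcal B}\to\int\frac{\gamma^2(2A_1-3\varkappa)}{4\lambda}=\int\frac{\gamma^2(\frac32A_2-A_1)}{4\lambda}=\gamma\int D(\theta_t^*)\,dt .
\]
This proves the claim in case (R).

In case (S), we have $g\rho(\bar v)=F'(h(\bar v))+\Op(N^{-1/4})$ and $v^*-\bar v\prec K^{-1/2}$. Hence
\[
\int gz_0=N(\psi^*-\psi[\bar v])+\Op(\Lambda^{-1/2}\sqrt N).
\]
By (G1), the term $\G z_0$ in $m$ is negligible. Compared with case (R), the expression \eqref{key} has two further terms, $-\int Q\tilde g\,\bar v$ and $-N\int\varkappa\tilde v^2$. By Lemma~\ref{lln} and \eqref{alg}, their sum divided by $\sqrt N$ tends to
\[
-\int\frac{\gamma_t^{*2}\{2(A_2-A_1)+\varkappa\}}{4\lambda}\,dt=-\int D(\theta_t^*)\frac{\gamma_t^{*2}}\gamma\,dt .
\]
Together with the term $\gamma\int D$, this is $b(\gamma)$.
\end{proof}

\subsection{Asymptotic normality given $\gamma$}

Write $\Pi_\gamma=\Pi_n(\cdot\mid\gamma)$. By the Cameron--Martin formula, for every nonnegative measurable $\mathcal U$,
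\begin{equation}\label{shift}
\int_{\mathcal A}\mathcal U(v^s)\,e^{L_s(v,J)}\,d\Pi_\gamma\le\int\mathcal U\,d\Pi_\gamma ,
\end{equation}
where
\[
L_s(v,J)=N^{-1/2}\int_0^s\dot L(v^{s'},J)\,ds'+\Psi_\gamma(v^s)-\Psi_\gamma(v).
\]
By Lemma~\ref{score} and the Lipschitz property of $\Psi_\gamma$, uniformly on $\mathcal A$ and for bounded $s$,
\[
\Xi(v^s)=\Xi(v)+sV+o_P(1),\qquad L_s=-s\,\Xi(v)-s^2V/2+o_P(1).
\]
Taking $\mathcal U=1$ and $s=\pm1$ gives $\int_{\mathcal A}e^{|\Xi|}d\Pi_\gamma\le C$ with probability tending to one. Thus $\Xi$ is tight under the posterior.

Let $\mathsf n$ be the $\mathcal N(0,V)$ density. Fix $x_0>0$ and a Borel set $\mathcal S\subset[-x_0,x_0]$, and put
\[
\mathcal U_s(v)=1_{\mathcal S}(\Xi(v))\,V\,\mathsf n(\Xi(v)-sV).
\]
Then $\int_{\mathbb R}\mathcal U_s\,ds=1_{\mathcal S}(\Xi)$. On $\mathcal A\cap\{|\Xi|\le x_0\}$ and for $|s|\le3x_0/V$,
\[
\mathcal U_s(v^s)e^{L_s}=(1+o_P(1))\,1_{\mathcal S}(\Xi(v^s))\,\mathsf n(\Xi(v^s))\,\partial_s\Xi(v^s).
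\]
Apply \eqref{shift} to $\mathcal U_s$, integrate over this range of $s$, and substitute $x=\Xi(v^s)$. Uniformly in $\mathcal S$, we obtain
\[
\Pi_\gamma(\Xi\in\mathcal S)\ge(1-o_P(1))\,\Pi_\gamma(\mathcal A,\ |\Xi|\le x_0)\int_{\mathcal S}\mathsf n(x)\,dx .
\]
Let $n\to\infty$ and then $x_0\to\infty$, using Lemma~\ref{compare} and tightness. This gives
\begin{equation}\label{cond}
\sup_\gamma TV\Big(\Pi_n(\psi\in\cdot\mid\gamma),\ \mathcal N\big(\psi^*+N^{-1/2}(Z_n+b(\gamma)),\,V/N\big)\Big)\stackrel P\to0 .
\end{equation}
When $\gamma$ is fixed, it follows that $\sqrt N(\hat\psi_n-\psi^*)=Z_n+b(\gamma)+o_P(1)$. With Lemma~\ref{clt}(iii), this proves Theorem~\ref{thmR}.

\subsection{The posterior of $\gamma$}

In case (S), completing the square in \eqref{ref} gives
\[
\log\mathcal I_\gamma=\log\mathcal I^0_\gamma+\frac12\int(z+z_0)\,\G(z+z_0)-\int(z+z_0)\tilde v-\frac12\int Q\tilde v\,\bar v,
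\]
where
\[
\mathcal I_\gamma^0=\int e^{-\frac12\int Qv^2}\,d\W_\gamma=\gamma\int e^{-\frac{\gamma^2}2\int Qv^2}\,d\W_1 .
\]
By \eqref{ker},
\[
\gamma\,\partial_\gamma\log\mathcal I_\gamma^0=1-\int Q_t\,\G(t,t)\,dt=-\frac{\sqrt N}2\int\lambda+o_P(\sqrt N).
\]
The terms containing $z_0$ are $\prec\Lambda^{-1/2}\sqrt N$. By Lemmas~\ref{lln} and \ref{compare}, the log marginal likelihood of $\gamma$ is therefore, up to a term that does not depend on $\gamma$,
\[
-\frac{\sqrt N}4\int_0^1\sqrt{\iota(v_t^*)}\,\Big(\gamma+\frac{\gamma_t^{*2}}\gamma\Big)dt+o_P(\sqrt N).
\]
Since $\sqrt{\iota(v_t^*)}$ is proportional to $\varsigma_t$, the integral has its unique minimum over $[\gamma_-,\gamma_+]$ at $\gamma^\dagger$. The prior of $\gamma$ has full support on this interval, so the posterior concentrates at $\gamma^\dagger$. As $b(\gamma)$ is continuous, mixing \eqref{cond} over $\gamma$ shows that $\Pi_n^\psi$ is within $o_P(1)$ in total variation of $\mathcal N(\psi^*+N^{-1/2}(Z_n+b),V/N)$. Theorem~\ref{thmS} now follows from Lemma~\ref{clt}(iii). \qed

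\section{Additional proofs}

\begin{proof}[Proof of Corollary~\ref{corS}]
In (i), $\gamma^\dagger=\gamma_t^*=\gamma_0$, so $b=0$.

In (ii), the condition on $a$ is equivalent to $D\equiv0$ on $\Theta$, and this gives $b=0$ under every truth. Conversely, suppose $D(\vartheta)\ne0$ for some $\vartheta\in\Theta$. For the constant truth $\theta^*\equiv\vartheta$ we have $\gamma^\dagger=\gamma_-$ and $b=\gamma_-D(\vartheta)\neq0$. The limit in \eqref{cover} is then below $1-\alpha$.

In (iii), $D(\theta_t^*)=\sqrt{\eta/2}\,(3/2-p)\,\varsigma_t\sqrt{\theta_t^*}$, and $\gamma^{\dagger2}$ is the $\varsigma$-weighted mean of $\gamma_t^{*2}=\gamma_0^2\theta_t^{*2(p_0-p)}$. So $b$ is a positive multiple of $p-3/2$ times the $\varsigma$-weighted covariance of $\sqrt{\theta^*}$ and $\theta^{*2(p_0-p)}$. The path $\theta^*$ is not constant, so this covariance has the sign of $p_0-p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corR}]
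Here $g^*\rho=1$ and $g^{*\prime}=8\eta(3/2-p)\sqrt h$. Multiplying \eqref{EL} by $g^*(\bar v)$ and integrating by parts gives the exact identity
\begin{equation}\label{exact}
N(\psi(\theta^\circ)-\psi^*)=-\frac{8\eta(3/2-p)}{\gamma^2}\int_0^1\sqrt{\theta_t^\circ}\;\dot{\bar v}_t^2\,dt .
\end{equation}
For $p=3/2$ both the right side and $D$ vanish, which proves (i).

For (ii), rewrite \eqref{EL} as
\[
\theta^*=h(\bar v)-\frac1{\gamma^2N}\Big\{\Big(\frac{\dot{\bar v}}{\rho(\bar v)}\Big)'+\frac{\rho'(\bar v)}{\rho(\bar v)^2}\,\dot{\bar v}^2\Big\}.
\]
Convolve with $\phi_\delta'$ for $\delta=N^{-1/2}$. We have $\|\phi'_\delta\|_{L^1}\le C\sqrt N$, $\|\phi''_\delta\|_{L^1}\le CN$ and $\|\dot{\bar v}\|_\infty\le C\sqrt N$. Young's inequality gives $\mathcal R_\delta\le CN^{-1/2}\|\dot{\bar v}\|^2$. By \eqref{exact}, $|b_n|\ge c\,\mathcal R_\delta-C\to\infty$. The interval $CI_n$ lies within $O_P(n^{-1/4})$ of $\hat\psi_n$, so its coverage tends to zero.

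Finally, let $\theta^*=\exp(B^{H_0})$, where $B^{H_0}$ is a fractional Brownian motion with Hurst index $H_0<1/2$. Choose $H\in(H_0/2,H_0)$. The path is almost surely $H$-H\"older, and
\[
(\phi_\delta*\theta^*)'(t)=\theta_t^*\,(\phi_\delta*B^{H_0})'(t)+O(\delta^{2H-1}).
\]
The process $(\phi*B^{H_0})'$ is stationary and ergodic. By self-similarity, $\delta^{2-2H_0}\int_\delta^{1-\delta}|(\phi_\delta*B^{H_0})'|^2$ therefore converges in probability to a positive constant. Hence $\mathcal R_\delta\to\infty$ in probability, and almost surely along a further subsequence of any subsequence. Condition on $\theta^*$, apply the bound $|b_n|\ge c\,\mathcal R_\delta-C$, and use dominated convergence.
\end{proof}

\end{document}
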